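\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Ann}{Ann}

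\begin{document}

\title[Sullivan's relation]{Sullivan's relation in reduced symplectic homology and string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, with field coefficients, the loop coproduct has an extension to reduced loop homology which satisfies Sullivan's relation with no correction term. With the loop product and the BV operator it forms a BV unital infinitesimal bialgebra in every dimension, with one exception: for the $2$-sphere in characteristic $2$, no extension compatible with the product is coassociative. This settles the case of surfaces, left open by Cieliebak and Oancea. We deduce these results from theorems on Liouville domains. They determine exactly when the secondary coproduct extends to reduced symplectic homology, and they express the failure of coassociativity through the cup product of the boundary.
\end{abstract}

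\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}\label{sec:intro}

Let $\K$ be a field and $M$ a closed connected $\K$-orientable manifold of dimension $n\ge1$. Write $\Lambda$ for its free loop space, $\Lambda_0$ for the constant loops, and $\H_*=H_{*+n}$ for shifted homology with coefficients in $\K$. The group $\H_*\Lambda$ carries the loop product $\mu$, with unit $\eta$, and the BV operator $\Delta$~\cite{CS}. The relative group $\H_*(\Lambda,\Lambda_0)$ carries the loop coproduct, of degree $1-2n$~\cite{Sullivan,GH}. Sullivan proposed that product and coproduct are related by
\begin{equation}\label{eq:Sullivan}
\lambda\mu=(\mu\otimes1)(1\otimes\lambda)+(1\otimes\mu)(\lambda\otimes1).
\end{equation}

To place both operations on one space, Cieliebak and Oancea~\cite{CO-red} use \emph{reduced loop homology} $\ol\H_*\Lambda=\H_*\Lambda/\chi(M)[pt]$, to which $\mu$ and $\Delta$ descend. By an \emph{extension} of the loop coproduct we mean a linear map $\lambda:\ol\H_*\Lambda\to\ol\H_*\Lambda\otimes\ol\H_*\Lambda$ of degree $1-2n$ which the projection to $\H_*(\Lambda,\Lambda_0)$ intertwines with the loop coproduct. For $n\ne2$, Theorem~1.1 of~\cite{CO-red} provides coassociative and cocommutative extensions that satisfy the \emph{unital infinitesimal relation}
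\begin{equation}\label{eq:unital}
\lambda\mu=(\mu\otimes1)(1\otimes\lambda)+(1\otimes\mu)(\lambda\otimes1)-(\mu\otimes\mu)(1\otimes\lambda\eta\otimes1).
\end{equation}
The last term is shown there to vanish if $H_1M=0$. Latschev and Oancea~\cite[Theorem~C]{LO} incorporated $\Delta$ and obtained, for $n\ge4$, a \emph{BV unital infinitesimal bialgebra} (Definition~\ref{def:BV}). The theorem of~\cite{CO-red} is expected in that paper to hold for $n=2$ as well. The restriction on the dimension is still present in~\cite[Remark~2.8]{COS}.

Our main result removes the correction term and decides all the remaining dimensions.

\begin{theorem}\label{thm:loop}
Let $M$ be a closed connected $\K$-orientable manifold of dimension $n\ge1$.

(a) Unless $M=S^2$ and $\chr\K=2$, the loop coproduct has an extension $\lambda$ with $\lambda\eta=0$ for which $(\ol\H_*\Lambda,\mu,\eta,\lambda,\Delta)$ is a BV unital infinitesimal bialgebra. In particular, $\lambda$ is coassociative and cocommutative and satisfies Sullivan's relation~\eqref{eq:Sullivan}. The construction involves no choice if $H_1M=0$ or if $\chi(M)\neq0$ in $\K$.

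(b) If $M=S^2$ and $\chr\K=2$, there is a canonical cocommutative extension satisfying~\eqref{eq:Sullivan}, but no extension satisfying~\eqref{eq:unital} is coassociative.
\end{theorem}

Thus the expectation for $n=2$ fails in exactly one case. The cause is that the generator of $H^1(\R P^3;\Z/2)$ has nonzero cube, $\R P^3$ being the unit cotangent bundle of $S^2$. For all other pairs of an orientable surface and a field, we also prove that the particular extensions constructed in~\cite{CO-red} are coassociative (Proposition~\ref{prop:continuation}).

Theorem~\ref{thm:loop} is the case of disc cotangent bundles in a theory for Liouville domains $W$ of dimension $2n$. \emph{Reduced symplectic homology} $\ol{S\H}_*(W)$ is the cokernel of the canonical map $\eps:S\H_*(W,\p W)\to S\H_*(W)$, where $S\H_*=SH_{*+n}$. It maps to $S\H^{>0}_*(W)$, which carries the secondary coproduct, and extensions of this coproduct are defined as above. In~\cite[Theorem~1.3]{CO-red} the bialgebra structure is obtained for strongly essential Weinstein domains with $2n\ge6$. Its BV refinement in~\cite[Theorem~B]{LO} requires $2n\ge8$. We first determine when an extension exists at all. Set
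$$
I=\im\big(H^*(W,\p W)\to H^*(W)\to S\H_*(W)\big).
$$

\begin{theorem}\label{thm:existence}
For any Liouville domain $W$ the following are equivalent.
\begin{enumerate}
\item[(i)] The secondary coproduct has an extension to $\ol{S\H}_*(W)$.
\item[(ii)] The ideal of $S\H_*(W)$ generated by $I$ lies in the image of $H^*(W)$.
\item[(iii)] The secondary coproduct has a cocommutative extension which satisfies Sullivan's relation~\eqref{eq:Sullivan}.
\end{enumerate}
\end{theorem}

These conditions can fail for Weinstein domains (Example~\ref{ex:no-extension}). They hold if $I=\im\eps$, in which case we call $W$ \emph{$\K$-balanced}. This class contains the strongly essential Weinstein domains and all Liouville domains with zero intersection pairing. For balanced domains the structure is governed by the cup product on $\p W$. A subspace $V\subset H^*(\p W)$ is called \emph{isotropic} if $\int_{\p W}v\cup v'=0$ for all $v,v'\in V$.

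\begin{theorem}\label{thm:balanced}
Let $W$ be a $\K$-balanced Liouville domain of dimension $2n$, and let $J$ be the image of $H^*(W)$ in $H^*(\p W)$. Each graded complement $V$ of $J$ determines a cocommutative extension $\lambda=\lambda_V$ satisfying~\eqref{eq:unital}.

(a) Isotropic complements exist. For these $\lambda\eta=0$, and
\begin{equation}\label{eq:coassociator}
(\lambda\otimes1+1\otimes\lambda)\lambda(a)=\varphi_V\cdot(\eta\otimes\eta\otimes a-a\otimes\eta\otimes\eta).
\end{equation}
Here $\varphi_V$ is, up to sign, the image in $\ol{S\H}_*(W)^{\otimes3}$ of the triple cup product form of $V$, viewed in $(V^\vee)^{\otimes3}\cong J^{\otimes3}$.

(b) If $V$ is closed under the cup product, then $(\ol{S\H}_*(W),\mu,\eta,\lambda,\Delta)$ is a BV unital infinitesimal bialgebra.

(c) Every $V$ is closed under the cup product if $W$ is Weinstein and $2n\ge6$, and more generally if $J$ vanishes in all degrees $\ge(4n-2)/3$.
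\end{theorem}

The proofs use no new moduli spaces. They start from the Frobenius algebra structure on Rabinowitz Floer homology $S\H_*(\p W)$, due to Cieliebak, Hingston and Oancea~\cite{CHO-PD}. Reduced symplectic homology is a maximal isotropic subalgebra of it, and a complement yields a coproduct. This algebraic mechanism is classical. It is Drinfeld's passage from Manin pairs to quasi-bialgebras~\cite{Drinfeld}, and doubles of associative algebras were studied by Zhelyabin, Aguiar and Bai~\cite{Zhelyabin,Aguiar,Bai}. In Floer theory, \cite[\S7.6]{CO-red} derives~\eqref{eq:unital} from the associativity of $S\H_*(\p W)$, for splittings built from continuation data. Theorems~6.12 and~6.13 of~\cite{LO} identify $S\H_*(\p W)$ with a double in the strongly essential case when $H^{n-1}(W)=0$. The use of the vanishing of $\Delta$ in action zero to make a summand $\Delta$-invariant comes from~\cite[Theorem~2.7]{COS}. Extensions of the loop coproduct for $\chi(M)=0$ were also constructed by Naef and Willwacher~\cite{NW}.

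What we add is a construction of complements directly from subspaces of $H^*(\p W)$. Isotropy and closure under the product then become questions about singular cohomology. We work over a field throughout, as in~\cite{LO}, and make no claim about the principal ideal domains allowed in~\cite{CO-red}. Nor do we identify the coproducts of~\cite{CO-red} with particular $\lambda_V$.

In~\S\ref{sec:RFH} we state the results from Floer theory that we use. In~\S\ref{sec:complements} we associate a coproduct to a complement and compute its relations. Theorem~\ref{thm:existence} is proved in~\S\ref{sec:existence}, Theorem~\ref{thm:balanced} in~\S\ref{sec:balanced}, and Theorem~\ref{thm:loop} in~\S\ref{sec:string}. Appendix~\ref{sec:signs} fixes gradings and signs.

\section{Rabinowitz Floer homology near action zero}\label{sec:RFH}

Let $W$ be a Liouville domain of dimension $2n$. We abbreviate
$$
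S=S\H_*(W),\quad S^{>0}=S\H^{>0}_*(W),\quad F=S\H_*(\p W),\quad G=S\H^{\le0}_*(\p W),
$$
and $G^{<0}=S\H^{<0}_*(\p W)$. Poincar\'e duality identifies $S\H_*(W,\p W)$ with the dual $S^\vee$ and $H^*(W,\p W)$ with $H^*(W)^\vee$. We omit degree shifts.

\smallskip
{\bf Convention on signs.} Identities between multilinear maps follow the Koszul rule. When evaluating them we take all arguments to be even. Appendix~\ref{sec:signs} explains why this loses nothing.
\smallskip

The next theorem collects known results.

\begin{theorem}[\cite{CO-ES,CHO-PD,CO-red,LO,COS}]\label{thm:input}
\
\begin{enumerate}
\item[(i)] The exact triangles of the pair $(W,\p W)$ in action $=0$, in action $\le0$ and without truncation are the rows of a commutative diagram
$$
\xymatrix@C=24pt@R=20pt{
H^*(W,\p W)\ar[r]^-{c}&H^*(W)\ar[r]^-{r}&H^*(\p W)\ar[r]^-{\delta}&H^*(W,\p W)\\
S^\vee\ar[r]^-{\eps_0}\ar[u]^{k^\vee}\ar@{=}[d]&H^*(W)\ar[r]^-{\iota_0}\ar@{=}[u]\ar[d]^{k}&G\ar[r]^-{\pi_0}\ar[u]_{\rho}\ar[d]^{\sigma}&S^\vee\ar[u]_{k^\vee}\ar@{=}[d]\\
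S^\vee\ar[r]^-{\eps}&S\ar[r]^-{\iota}&F\ar[r]^-{\pi}&S^\vee.
}
$$
The truncation sequences
$$
H^*(W)\xrightarrow{k}S\xrightarrow{q}S^{>0},\qquad G^{<0}\to G\xrightarrow{\rho}H^*(\p W)
$$
are exact.
\item[(ii)] The spaces $S$, $F$, $G$ are unital graded commutative algebras, and $k$, $\iota$, $\iota_0$, $\sigma$, $\rho$ are algebra maps. Singular cohomology carries the cup product.
\item[(iii)] The counit $\tr:F\to\K$ has degree $2n-1$, and
$$
\la\pi(x),s\ra=\pm\tr(\iota(s)x)\qquad(x\in F,\ s\in S).
$$
\item[(iv)] Let $i:G^{<0}\to F$ be the canonical map and $\lambda^{>0}$ the secondary coproduct on $S^{>0}$. There is an isomorphism $g\mapsto\ell_g$ of odd degree from $G^{<0}$ to $(S^{>0})^\vee$ such that
\begin{align*}
\ell_g(qs)&=\tr\big(\iota(s)\,i(g)\big),\\
(\ell_g\otimes\ell_{g'})\lambda^{>0}(qs)&=\tr\big(\iota(s)\,i(g)\,i(g')\big).
\end{align*}
\item[(v)] The map $\iota$ is a morphism of BV algebras, and for homogeneous $x,y\in F$ of any parity
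$$
\tr(\Delta x\cdot y)=(-1)^{|x|}\tr(x\cdot\Delta y).
$$
The operator $\Delta$ also acts on $G$, with $\sigma\Delta=\Delta\sigma$ and $\rho\Delta=0$.
\end{enumerate}
\end{theorem}

Part~(i) is~\cite[Theorem~1.4 and~\S3]{CO-ES} and part~(ii) is~\cite[Theorem~10.2]{CO-ES}. By~\cite[Proposition~7.5]{CO-red}, the map $\pi$ is the dual of $\iota$ under Poincar\'e duality for $F$. By~\cite[Theorem~1.2]{CHO-PD} and the paragraph following it, this duality is given up to sign by $(x,y)\mapsto\tr(xy)$. Together these give~(iii). Part~(iv) restates, by means of~(iii), that $\pi i=q^\vee$ and that $i$ is multiplicative for the product dual to $\lambda^{>0}$~\cite[Proposition~7.5 and Remark~7.6]{CO-red}.

In~(v), the self-adjointness of $\Delta$ is equivalent to the equality of $\Delta\otimes1$ and $1\otimes\Delta$ on the copairing. This holds because $F$ is a BV Frobenius algebra~\cite[Theorems~A(i) and~B(ii), \S2.1]{LO}. The last assertion says that $\Delta$ respects the action filtration and vanishes in action zero~\cite[Proposition~2.6]{COS}. That proposition is stated for cotangent bundles, but its proof takes place in a collar of $\p W$ and applies to any $W$. In the collar the Hamiltonian is a small Morse function and the data are independent of time, so the Floer cylinders are gradient lines and none contributes to $\Delta$.

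We identify $\ol{S\H}_*(W)=\coker\eps$ with the BV subalgebra $A=\iota(S)$ of $F$, and write $\bar q:A\to S^{>0}$ for the map induced by $q$. Note that $\eps=kck^\vee$, $I=\im(kc)$ and $J=\im r$. We put
$$
P=\sigma(G),\qquad N=\sigma(\ker\rho)=\im i,\qquad D=\iota(I).
$$
Since $\tr$ is odd, the form $\tr(xy)$ is symmetric and $\tr(x^2)=0$ for homogeneous $x$. Orthogonals and isotropy in $F$ refer to this form. For $x\in F$ define $f_x\in A^\vee$ by $f_x(a)=\tr(ax)$.

\begin{lemma}\label{lem:basic}
(a) The subspace $A$ is isotropic, and $x\mapsto f_x$ induces an isomorphism $F/A\cong A^\vee$.

(b) We have $\tr\sigma(g)=\pm\int_{\p W}\rho(g)$ for $g\in G$, with a fixed sign.

(c) The subspace $P$ is a subalgebra and $N$ is an ideal of finite codimension in it. Moreover $\tr(N)=0$ and $\Delta P\subset N$.

(d) We have $A+P=D^\perp$.
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{thm:input}(iii), $f_x=0$ if and only if $x\in\ker\pi=A$. The same formula shows that $\ker\eps=\im\pi$ lies in the annihilator $\Ann(\im\eps)=A^\vee$. Both have codimension $\operatorname{rank}\eps<\infty$ in $S^\vee$, so they are equal.

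(b) The unit of $S$ is $k(1)$. Hence, up to sign,
$$
\tr\sigma(g)=\la\pi_0g,k(1)\ra=\la\delta\rho(g),[W]\ra=\int_{\p W}\rho(g).
$$

(c) This follows from~(b) and Theorem~\ref{thm:input}(ii),~(v).

(d) The map $c$ is self-dual up to sign, so
$$
\pi(P)=\im\pi_0=\ker(ck^\vee)=\Ann(I).
$$
Take preimages under $\pi$ and use Theorem~\ref{thm:input}(iii).
\end{proof}

\section{Coproducts defined by a choice of complement}\label{sec:complements}

\subsection{BV unital infinitesimal bialgebras}

Let $\tau$ be the graded twist of two tensor factors and $\zeta$ the cyclic permutation of three.

\begin{definition}[{\cite[Definition~2.1]{LO}}]\label{def:BV}
A \emph{BV unital infinitesimal bialgebra} is a unital BV algebra $(A,\mu,\eta,\Delta)$ with a map $\lambda:A\to A\otimes A$ of odd degree which satisfies~\eqref{eq:unital} and the following relations:
\begin{itemize}
\item {\sc (cocommutativity)} $\tau\lambda=-\lambda$.
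\item {\sc (coassociativity)} $C_\lambda:=(\lambda\otimes1+1\otimes\lambda)\lambda=0$.
\item {\sc (7-term relation)}
$$
(\lambda\otimes1)\lambda\Delta=-(1+\zeta+\zeta^2)\big[(\Delta\otimes1\otimes1)(\lambda\otimes1)\lambda+(\lambda\Delta\otimes1)\lambda\big].
$$
\item {\sc (11-term relation)}
\begin{align*}
\lambda\Delta\mu={}&\lambda\mu(\Delta\otimes1+1\otimes\Delta)-(\Delta\otimes1+1\otimes\Delta)\lambda\mu\\
&+(\mu\otimes1)(1\otimes\Delta\otimes1)(1\otimes\lambda)(1+\tau)\\
&+(1\otimes\mu)(1\otimes\Delta\otimes1)(\lambda\otimes1)(1+\tau)\\
&-(\mu\otimes\mu)(1\otimes1\otimes\Delta\otimes1)(1\otimes\lambda\eta\otimes1)(1+\tau).
\end{align*}
\end{itemize}
\end{definition}

Forgetting $\Delta$ leaves a commutative cocommutative unital infinitesimal anti-symmetric bialgebra, see~\cite[Definition~6.1 and Remark~6.2]{CO-red}.

\subsection{Construction of the coproduct}

For $X\in A^{\otimes m}$ and $x_1,\dots,x_m\in F$ set
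$$
X[x_1,\dots,x_m]=\tr^{\otimes m}\big(X\cdot(x_1\otimes\dots\otimes x_m)\big).
$$
For even $x_j$ this equals $(f_{x_1}\otimes\dots\otimes f_{x_m})(X)$, and the $f_{x_j}$ are odd. By Lemma~\ref{lem:basic}(a) the value depends only on the $x_j$ modulo $A$, and these values determine $X$. Given a graded decomposition $F=A\oplus L$, we write $x=x_A+x_L$. Identities in $A^{\otimes m}$ can then be tested on elements of $L$.

\begin{definition}
A graded complement $L$ of $A$ in $F$ is \emph{admissible} if
\begin{enumerate}
\item[(L1)] $L\cap N$ has finite codimension in $L$;
\item[(L2)] for each $l\in L$ there is $a\in A$ with $\tr(lx)=\tr(ax)$ for all $x\in L$;
\item[(L3)] $\tr(a\,x_L\,y_L)=\tr(axy)$ for all $a\in A$ and $x,y\in N$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:construction}
For an admissible complement $L$ there is a unique linear map $\lambda=\lambda_L:A\to A\otimes A$ with
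\begin{equation}\label{eq:def}
\lambda(a)[x,y]=\tr(axy)\qquad(a\in A,\ x,y\in L).
\end{equation}
It is an extension of the secondary coproduct.
\end{proposition}

\begin{proof}
Fix a homogeneous $a\in A$ and consider the form $B(x,y)=\tr(axy)$. By Theorem~\ref{thm:input}(iv), its restriction to $N$ is given by the finite tensor $\lambda^{>0}(\bar qa)$, so it has finite rank. By~(L1) its restriction to $L$ has finite rank too. On $L$ it is therefore a finite sum of products of functionals of the form $B(\cdot,y)$ and $B(x,\cdot)$. Write $ay=(ay)_A+(ay)_L$ and apply~(L2) to the second summand. This shows that $B(\cdot,y)$ is the pairing with an element of $A$, and the same holds for $B(x,\cdot)$. Hence $B|_{L\times L}$ is represented by an element $\lambda(a)\in A\otimes A$, which is unique. The degree of $\lambda$ is $-|\tr|=1-2n$.

For $g,g'\in G^{<0}$ put $x=i(g)$ and $y=i(g')$. Theorem~\ref{thm:input}(iv) and~(L3) give
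\begin{align*}
(\ell_g\otimes\ell_{g'})(\bar q\otimes\bar q)\lambda(a)&=\lambda(a)[x,y]=\tr(a\,x_L\,y_L)\\
&=\tr(axy)=(\ell_g\otimes\ell_{g'})\lambda^{>0}(\bar qa).
\end{align*}
Thus $(\bar q\otimes\bar q)\lambda=\lambda^{>0}\bar q$.
\end{proof}

\subsection{The unital infinitesimal relation and the coassociator}

If a bilinear form $\beta$ on $F$ vanishes on $A\times A$, then
\begin{equation}\label{eq:three-terms}
\beta(u,v)=\beta(u_L,v)+\beta(u,v_L)-\beta(u_L,v_L),
\end{equation}
because the difference of the two sides is $\beta(u_A,v_A)$. We use the notation $a_1=a\otimes\eta$ and $a_2=\eta\otimes a$.

\begin{proposition}\label{prop:relations}
Let $L$ be a graded complement of $A$, and let $\lambda$ satisfy~\eqref{eq:def}. Then $\lambda$ is cocommutative and satisfies~\eqref{eq:unital}. We have $\lambda\eta=0$ if and only if $L$ is isotropic. For $a\in A$ and $x,y,z\in L$,
\begin{equation}\label{eq:C}
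C_\lambda(a)[x,y,z]=\tr\big(a\,(xy)_A\,z\big)-\tr\big(a\,x\,(yz)_A\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $f_x$ and $f_y$ are odd, $(\tau X)[x,y]=-X[y,x]$. Cocommutativity thus follows from the commutativity of $F$. The claim about $\lambda\eta$ is~\eqref{eq:def} for $a=\eta$.

Evaluated on $a\otimes b$, relation~\eqref{eq:unital} reads
\begin{equation}\label{eq:unital-elements}
\lambda(ab)=a_1\lambda(b)+b_2\lambda(a)-a_1b_2\lambda(\eta).
\end{equation}
We test it on $x,y\in L$ and set $u=ax$, $v=by$. The left side gives $\tr(uv)$. The three terms on the right give
$$
\lambda(b)[u,y]=\tr(u_Lv),\quad\lambda(a)[x,v]=\tr(uv_L),\quad\lambda(\eta)[u,v]=\tr(u_Lv_L).
$$
So the relation is~\eqref{eq:three-terms} for $\beta(u,v)=\tr(uv)$.

Equation~\eqref{eq:def} says that $(f_x\otimes f_y)\lambda=f_{xy}$ for $x,y\in L$. For $X\in A\otimes A$ and $x,y,z\in L$ we deduce
\begin{equation}\label{eq:iterate}
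\begin{aligned}
\big((\lambda\otimes1)X\big)[x,y,z]&=-X[xy,z],\\
\big((1\otimes\lambda)X\big)[x,y,z]&=X[x,yz],
\end{aligned}
\end{equation}
where the sign comes from moving $\lambda$ past $f_z$. Hence
$$
C_\lambda(a)[x,y,z]=-\tr\big(a(xy)_Lz\big)+\tr\big(ax(yz)_L\big).
$$
This equals~\eqref{eq:C} since $(xy)z=x(yz)$.
\end{proof}

\subsection{Relations involving the BV operator}

\begin{proposition}\label{prop:BV}
In the setting of Proposition~\ref{prop:relations}, assume $N\subset L\subset P$. Then the 11-term relation holds. The 7-term relation holds if and only if
\begin{equation}\label{eq:7-defect}
\tr\big(\Delta a\cdot(xy)_A\cdot z\big)=0\qquad(a\in A,\ x,y,z\in L).
\end{equation}
\end{proposition}

\begin{proof}
As in Appendix~\ref{sec:signs}, we multiply both relations on the left by an odd scalar $\theta$ and express them through the even operator $d=\theta\Delta$. Let $d_j$ denote $d$ acting on the $j$-th tensor factor. On even elements of the BV algebra $F$ we have $\tr(du\cdot v)=\tr(u\cdot dv)$, so that $f_xd=f_{dx}$, and
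\begin{equation}\label{eq:order-two}
d(uvw)=\sum_{\rm cyclic}\big(d(uv)\,w-du\cdot vw\big).
\end{equation}
The operator $d$ preserves $A$. It also preserves $L$, since $dP\subset N$.

The 11-term relation becomes
\begin{equation}\label{eq:11}
(d_1+d_2)\lambda(ab)=\lambda\big(d(ab)-da\cdot b-a\cdot db\big)+T(a,b)+T(b,a),
\end{equation}
where
$$
T(a,b)=a_1\,d_1\lambda(b)+b_2\,d_2\lambda(a)-a_1b_2\,d_2\lambda(\eta).
$$
The form $\beta(u,v)=\tr(du\cdot v)$ vanishes on $A\times A$. For $x,y\in L$ and $u=ax$, $v=by$, equation~\eqref{eq:three-terms} gives
$$
T(a,b)[x,y]=\beta(u_L,v)+\beta(u,v_L)-\beta(u_L,v_L)=\tr\big(d(ax)\,by\big).
$$
The right side of~\eqref{eq:11}, tested on $x,y$, is therefore
$$
\tr\Big(\big(d(ab)x+d(ax)b+d(bx)a-da\cdot bx-db\cdot ax\big)\,y\Big).
$$
By~\eqref{eq:order-two} this equals
$$
\tr\big(d(abx)\,y\big)+\tr(ab\cdot dx\cdot y)=\lambda(ab)[x,dy]+\lambda(ab)[dx,y],
$$
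which is the left side of~\eqref{eq:11} tested on $x,y$.

The 7-term relation becomes
$$
(\lambda\otimes1)\lambda(da)=(1+\zeta+\zeta^2)\big[(\lambda\otimes1)d_1\lambda(a)-d_1(\lambda\otimes1)\lambda(a)\big].
$$
We test it on $x,y,z\in L$ using~\eqref{eq:iterate}. The left side gives $-\tr(da\,(xy)_L\,z)$. By Lemma~\ref{lem:basic}(c), the elements $d(xy)$ and $dx\cdot y$ lie in $N\subset L$. A cyclic permutation of three odd functionals produces no sign. So the right side gives
$$
-\sum_{\rm cyclic}\tr\Big(a\big(d(xy)z-dx\cdot yz\big)\Big)=-\tr\big(a\,d(xyz)\big)=-\tr(da\cdot xyz).
$$
The difference of the two sides is $\tr(da\,(xy)_A\,z)$.
\end{proof}

\section{Existence of extensions}\label{sec:existence}

\subsection{Subspaces defined by the cohomology of the boundary}

By Lefschetz duality, $J$ is its own orthogonal for the Poincar\'e pairing on $H^*(\p W)$. Any graded complement $V$ of $J$ is therefore dual to $J$. Isotropic complements exist: choose any complement $V^j$ of $J^j$ for $j\le n-1$, and let $V^{2n-1-j}$ be the orthogonal of $V^j$ in $H^{2n-1-j}(\p W)$.

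To a graded complement $V$ we associate the subspace
$$
L_V=\sigma\big(\rho^{-1}(V)\big)\subset F.
$$

\begin{lemma}\label{lem:LV}
We have $D\subset N\subset L_V\subset P$ and
$$
A\cap L_V=D,\qquad A+L_V=D^\perp.
$$
If $V$ is isotropic, so is $L_V$. If $V$ is closed under products, so is $L_V$.
\end{lemma}

\begin{proof}
Since $\im c=\ker r$, we have $D=\sigma\iota_0(\ker r)\subset\sigma(\ker\rho)=N$. The other inclusions are clear, and they give $D\subset A\cap L_V$. Conversely, suppose $\rho(g)\in V$ and $\sigma(g)\in A$. Then $\pi_0g=\pi\sigma(g)=0$, so $g=\iota_0(h)$ for some $h\in H^*(W)$. Now $r(h)=\rho(g)\in J\cap V=0$, and hence $\sigma(g)\in D$.

From $H^*(\p W)=V\oplus\im(\rho\iota_0)$ we get $G=\rho^{-1}(V)+\im\iota_0$. Thus $A+L_V=A+P=D^\perp$ by Lemma~\ref{lem:basic}(d). The last two claims follow from Lemma~\ref{lem:basic}(b) and the multiplicativity of $\rho$ and $\sigma$.
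\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Since $\ker q=\im k$, condition~(ii) says that $\bar q(A\cdot D)=0$. By Theorem~\ref{thm:input}(iv) this is equivalent to
\begin{equation}\label{eq:ADN}
\tr(A\cdot D\cdot N)=0.
\end{equation}

(i)$\Rightarrow$(ii). Let $\lambda$ be an extension. Theorem~\ref{thm:input}(iv) gives $\tr(axy)=\lambda(a)[x,y]$ for $a\in A$ and $x,y\in N$. For $x\in D\subset A\cap N$ the right side vanishes, which proves~\eqref{eq:ADN}.

(ii)$\Rightarrow$(iii). Choose an isotropic complement $V$ and a homogeneous basis $e_1,\dots,e_m$ of $D$. By Lemma~\ref{lem:basic}(a) there are homogeneous $t_1,\dots,t_m\in F$ with $\tr(e_jt_l)=\delta_{jl}$. The elements
$$
t_l'=t_l-\sum_{j<l}\tr(t_lt_j)\,e_j
$$
are again homogeneous and dual to the $e_j$, and their span $T$ is isotropic. Since $T$ is dual to $D$ and $D\subset N\subset L_V$, we have
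$$
F=D^\perp\oplus T,\qquad L_V=D\oplus(L_V\cap T^\perp),\qquad N=D\oplus(N\cap T^\perp).
$$
By Lemma~\ref{lem:LV}, the space $L=(L_V\cap T^\perp)\oplus T$ is thus an isotropic complement of $A$. It satisfies~(L1) because it contains $N\cap T^\perp$ with finite codimension. It satisfies~(L2) with $a=0$. For $x\in N$ we have $x_A\in D$ and $x_L\in N$, so~(L3) follows from~\eqref{eq:ADN}. By Propositions~\ref{prop:construction} and~\ref{prop:relations}, $\lambda_L$ has the properties in~(iii).

The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{example}\label{ex:no-extension}
Let $W_0=D^*S^3$. Then $S\H_*(W_0)=\K[p,U]/(p^2)$, where $p$ is the point class and $|U|=2$, and the image of $H^*(W_0)$ is spanned by $\eta$ and $p$~\cite[\S9.3]{CO-red}. Stabilize the boundary of a cotangent fibre in a Darboux chart to obtain a loose Legendrian sphere~\cite{Murphy}. Let $W$ be the result of attaching a Weinstein handle along it. A loose sphere has acyclic Chekanov--Eliashberg algebra. By the surgery exact triangle of~\cite[\S5]{BEE}, the transfer map $S\H_*(W)\to S\H_*(W_0)$ is therefore an isomorphism. It is multiplicative and compatible with the restriction $H^*(W)\to H^*(W_0)$.

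The core of the handle, a homotopy in $\p W_0$ and the cotangent fibre form a $3$-cycle which meets the zero section once. So $I$ contains the class corresponding to $p$. As $pU$ is not in the span of $\eta$ and $p$, condition~(ii) fails. The secondary coproduct of this Weinstein domain has no extension.
\end{example}

\section{Bialgebra structure for balanced Liouville domains}\label{sec:balanced}

\subsection{Balanced Liouville domains}

\begin{definition}
A Liouville domain is \emph{$\K$-balanced} if $I=\im\eps$, or equivalently $D=0$.
\end{definition}

\begin{proposition}\label{prop:examples}
A Liouville domain $W$ is $\K$-balanced in each of the following cases.
\begin{enumerate}
\item[(i)] $W$ is a strongly $\K$-essential Weinstein domain in the sense of~\cite[Definition~5.1]{CO-red}.
\item[(ii)] The map $k$ is injective on $\im c$. This holds in particular if the intersection pairing of $W$ is zero.
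\item[(iii)] $\K\subset\R$, $n$ is even, and $W$ is Weinstein with semidefinite intersection form.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The group $S\H_*(W;\im c)$ of~\cite{CO-red} is computed from the quotient of the Floer complex by the image of a chain map that induces $kc$. So the map $S\to S\H_*(W;\im c)$ kills $I$. By strong essentiality its kernel is $\im\eps$.

For the other cases we pass to annihilators. The domain is balanced if and only if $kck^\vee\xi=0$ implies $ck^\vee\xi=0$ for $\xi\in S^\vee$. This is clear in case~(ii). In case~(iii) the map $c$ lives in degree $n$, where it is the intersection form. If $e=k^\vee\xi$ and $kce=0$, then $\la e,ce\ra=\la\xi,kce\ra=0$. Semidefiniteness gives $ce=0$.
\end{proof}

\subsection{The bialgebra structure}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Since $D=0$, Lemma~\ref{lem:LV} gives $F=A\oplus L_V$. For the same reason there is a well-defined map
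$$
\bar k:J\to A,\qquad r(h)\mapsto\iota k(h)=\sigma\iota_0(h).
$$
By Lemma~\ref{lem:basic}(b) it satisfies
\begin{equation}\label{eq:kbar}
\tr\big(\bar k(w)\,\sigma(g)\big)=\pm\int_{\p W}w\cup\rho(g)\qquad(w\in J,\ g\in G).
\end{equation}

We check that $L_V$ is admissible. Conditions~(L1) and~(L3) follow from $N\subset L_V\subset P$. Given $l=\sigma(g)\in L_V$, the duality between $J$ and $V$ provides $w\in J$ with $\int w\cup v=\int\rho(g)\cup v$ for all $v\in V$. Then $a=\bar k(w)$ satisfies~(L2). We set $\lambda_V=\lambda_{L_V}$. By Propositions~\ref{prop:construction} and~\ref{prop:relations} it is a cocommutative extension satisfying~\eqref{eq:unital}. Write $L=L_V$.

(a) Isotropic complements were constructed in~\S\ref{sec:existence}. If $V$ is isotropic, so is $L$, and $\lambda\eta=0$. By Lemma~\ref{lem:basic}(b), the form $\tr(xyz)$ on $L$ is given up to sign by the triple cup product on $V$. By~\eqref{eq:kbar}, the image $\varphi_V$ under $\bar k^{\otimes3}$ of the corresponding element of $J^{\otimes3}$ satisfies
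$$
\varphi_V[x,y,z]=\tr(xyz)\qquad(x,y,z\in L),
$$
and this equation fixes its sign. Since both $A$ and $L$ are isotropic,
$$
\tr\big((xy)_A\,az\big)=\tr\big((xy)_A(az)_L\big)=\tr\big(xy\,(az)_L\big)=\varphi_V[x,y,az].
$$
In the same way $\tr(ax\,(yz)_A)=\varphi_V[ax,y,z]$. Inserting these into~\eqref{eq:C} gives~\eqref{eq:coassociator}.

(b) By Lemma~\ref{lem:LV} we have $(xy)_A=0$ for $x,y\in L$. So~\eqref{eq:C} vanishes and~\eqref{eq:7-defect} holds. We conclude by Propositions~\ref{prop:relations} and~\ref{prop:BV}.

(c) Let $m$ be the top degree of $J$, so that $3m<4n-2$. Then $V$ contains all classes of degree $>m$. Being dual to $J$, it lives in degrees $\ge2n-1-m$. Products of its elements thus have degree at least $4n-2-2m>m$ and lie in $V$. For a Weinstein domain $m\le n$, and $3n<4n-2$ when $n\ge3$.
\end{proof}

\begin{corollary}\label{cor:canonical}
Let $W$ be a $\K$-balanced Weinstein domain. If $H^{n-1}(W)=0$, or if the intersection form on $H_n(W)$ is nondegenerate, then $V$ is unique. The resulting canonical extension satisfies~\eqref{eq:Sullivan}.
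\end{corollary}

\begin{proof}
We have $J^j=0$ for $j>n$. The first hypothesis gives $J^{n-1}=0$ and the second gives $J^n=0$. As $J^j$ and $J^{2n-1-j}$ are orthogonals of each other, every $J^j$ is then zero or all of $H^j(\p W)$. So $V$ is unique. It is isotropic because an isotropic complement exists.
\end{proof}

\begin{example}
Theorem~\ref{thm:balanced}(b) applies to the following domains, which are not covered by~\cite{CO-red}.

(i) Let $W=D^*M$ with $M$ closed, connected and non-orientable, and $\chr\K\ne2$. Then $H^n(W)=0$, so $W$ is balanced and part~(c) of the theorem applies for every $n$. This domain is not $\K$-essential, since $H_n(W;\Z/2)\neq0$ forces a critical point of index $n$.

(ii) Let $W$ be a Liouville domain diffeomorphic to $[0,1]\times Y$, such as those of McDuff~\cite{McDuff}. These are not Weinstein for $n\ge2$. The intersection pairing is zero, $J$ is the diagonal in $H^*(Y)\oplus H^*(Y)$, and $V=H^*(Y)\oplus0$ is closed under products.
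\end{example}

\section{Application to string topology}\label{sec:string}

Let $M$ be as in Theorem~\ref{thm:loop} and $W=D^*M$. As in~\cite{CHO-PD,CO-red}, Floer groups are twisted by the local system transgressed from $w_2(M)$. Viterbo's isomorphism $S\cong\H_*\Lambda$ is an isomorphism of BV algebras~\cite{Abouzaid}. It identifies $k$ with the inclusion of the constant loops and $\im\eps$ with the span of $\chi(M)p$, where $p=[pt]$~\cite[\S9.1]{CO-red}. It also identifies $\lambda^{>0}$ with the loop coproduct~\cite[Theorem~1.1]{CHO-MF}. Thus $A=\ol\H_*\Lambda$. Evaluation at the base point shows that $k$ is injective, so $W$ is $\K$-balanced.

\subsection{Surfaces}

\begin{proposition}\label{prop:surfaces}
Let $n=2$.

(a) Unless $\chr\K=2$ and $M$ is the sphere or the Klein bottle, every $\lambda_V$ makes $\ol\H_*\Lambda$ a BV unital infinitesimal bialgebra.

(b) For the Klein bottle in characteristic $2$, some isotropic complement $V$ is closed under the cup product.

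(c) For the sphere in characteristic $2$, the complement $V$ is unique and
$$
C_{\lambda_V}(a)=p\otimes p\otimes pa+pa\otimes p\otimes p.
$$
\end{proposition}

\begin{proof}
The Gysin sequence of $\p W=S^*M$ shows that $V^0=0$ and $V^3=H^3(S^*M)$. If $\chi(M)\neq0$ in $\K$, then also $V^1=0$. So $V$ is closed under products and Theorem~\ref{thm:balanced}(b) applies.

Assume from now on that $\chi(M)=0$ in $\K$. Then $J^2$ is spanned by the pullback $\omega\neq0$ of the orientation class, and $\bar k(\omega)=p$. The space $V^1$ is spanned by a class $t$ with $\int\omega\cup t=1$. Define $\nu\in\K$ by
$$
t^2\in\nu\omega+V^2.
$$
The complement $V$ is closed under products if and only if $\nu=0$. This holds if $\chr\K\neq2$, since then $t^2=0$. It also holds for the torus, since all classes of degree one on $S^*T^2=T^3$ have square zero.

Now let $\chr\K=2$. Take $x=\sigma(g)$ and $y=\sigma(g')$ with $\rho(g),\rho(g')\in V$. By~\eqref{eq:kbar}, the coefficient of $t$ in $\rho(g)$ is $\tr(px)$. Hence $\rho(gg')$ is congruent to $\nu\tr(px)\tr(py)\,\omega$ modulo $V$, that is,
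\begin{equation}\label{eq:xyA}
(xy)_A=\nu\tr(px)\tr(py)\,p.
\end{equation}
Equation~\eqref{eq:C} then gives
\begin{equation}\label{eq:C-surface}
C_{\lambda_V}(a)=\nu\,(p\otimes p\otimes pa+pa\otimes p\otimes p).
\end{equation}
There are three cases left.

\emph{Negative Euler characteristic.} Here $M$ is aspherical, and nontrivial elements of $\pi_1M$ have infinite cyclic centralizers. So the component of contractible loops is homotopy equivalent to $\Lambda_0$, and every other component of $\Lambda$ is homotopy equivalent to a circle. Thus $\H_*\Lambda$ lives in degrees $-2,-1,0$, with $\H_0\Lambda=\K\eta$. As $|p|=-2$,
\begin{equation}\label{eq:pa}
p\eta=p,\qquad pa=0\quad\text{for }|a|<0.
\end{equation}
Therefore~\eqref{eq:C-surface} vanishes. The operator $\Delta$ preserves the components of $\Lambda$ and is zero on $\H_*\Lambda_0$. So $\Delta a$ has no component in degree $0$, and $p\,\Delta a=0$. By~\eqref{eq:xyA}, condition~\eqref{eq:7-defect} holds. With Propositions~\ref{prop:relations} and~\ref{prop:BV} this completes the proof of~(a).

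\emph{The Klein bottle.} Let $\Sigma\subset S^*M$ be the image of a section and $t$ its Poincar\'e dual. Since $t$ is nonzero on a fibre, $t\notin J$. The normal line bundle $E$ of $\Sigma\cong M$ satisfies $T^*M\cong\R\oplus E$. Hence $t|_\Sigma=w_1(M)$ and
$$
\int_{S^*M}t^3=\la w_1(M)^2,[M]\ra=\chi(M)=0.
$$
The isotropic complement with $V^1=\K t$ and $V^2=t^\perp$ therefore contains $t^2$. This proves~(b).

\emph{The sphere.} Here $H^*(S^*M)=H^*(\R P^3)=\K[t]/(t^4)$ with $\omega=t^2$. The only complement is spanned by $t$ and $t^3$. So $\nu=1$, which proves~(c).
\end{proof}

\subsection{Sullivan's relation in all dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:loop}(a)]
By Theorem~\ref{thm:balanced}(a) it suffices to find an isotropic $V$ for which $\lambda_V$ defines a BV unital infinitesimal bialgebra. For $n\ge3$ every isotropic $V$ does, by Theorem~\ref{thm:balanced}(b),~(c). For $n=2$ we use Proposition~\ref{prop:surfaces}. For $n=1$ the subspace $J$ is the diagonal in $H^*(S^1)\oplus H^*(S^1)$. Let $\omega$ generate $H^1(S^1)$, and let $V$ be spanned by $(1,0)$ and $(0,\omega)$. This complement is isotropic and closed under products, so Theorem~\ref{thm:balanced}(b) applies.

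The last assertion follows from Corollary~\ref{cor:canonical}, because $H^{n-1}(W)\cong H_1M$ and the intersection form of $W$ is multiplication by $\pm\chi(M)$.
\end{proof}

For the circle this extension differs from the two extensions $\lambda_\pm$ of~\cite[\S9.3]{CO-red}, which have $\lambda_\pm\eta\ne0$.

\subsection{The two-sphere in characteristic two}

Let $M=S^2$ and $\chr\K=2$. By Menichi~\cite{Menichi},
$$
\ol\H_*\Lambda=\H_*\Lambda=\K[p,u]/(p^2),\qquad|p|=-2,\quad|u|=1.
$$
The group $\H_*(\Lambda,\Lambda_0)$ is the quotient by the span of $\eta$ and $p$. We write the tensor powers of $\H_*\Lambda$ as quotients of polynomial rings in variables $p_j,u_j$, where $j$ labels the tensor factor.

\begin{lemma}\label{lem:rigid}
All extensions $\lambda$ satisfying~\eqref{eq:unital} have the same value $C_\lambda(u)$.
\end{lemma}

\begin{proof}
Since $\lambda$ has degree $-3$, we have $\lambda(p)=0$ and
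\begin{align*}
\lambda(\eta)&=p_1p_2(\gamma_1u_1+\gamma_2u_2),\\
\lambda(u)&=\alpha p_1+\alpha'p_2+p_1p_2(\beta_0u_1^2+\beta_1u_1u_2+\beta_2u_2^2),
\end{align*}
with coefficients in $\K$. Relation~\eqref{eq:unital-elements} gives $\lambda(pu)=\alpha'p_1p_2$ and $\lambda(up)=\alpha p_1p_2$, so $\alpha'=\alpha$. It further gives
\begin{align*}
\lambda(pu^2)&=\alpha p_1p_2(u_1+u_2),\\
\lambda(pu^3)&=\alpha p_1p_2(u_1^2+u_1u_2+u_2^2),\\
\lambda(u^2)&=(u_1+u_2)\lambda(u)+u_1u_2\lambda(\eta).
\end{align*}
Put $\kappa_1=\gamma_1+\beta_0+\beta_1$ and $\kappa_2=\gamma_2+\beta_1+\beta_2$. The images of $\lambda(pu^3)$ and $\lambda(u^2)$ in $\H_*(\Lambda,\Lambda_0)^{\otimes2}$ are
$$
\alpha\,pu\otimes pu\qquad\text{and}\qquad\kappa_1\,pu^2\otimes pu+\kappa_2\,pu\otimes pu^2.
$$
So $\alpha$, $\kappa_1$ and $\kappa_2$ are determined by the loop coproduct. On the other hand,
\begin{align*}
(\lambda\otimes1)\lambda(u)&=\alpha p_1p_2p_3\big((\gamma_1+\beta_0)u_1+(\gamma_2+\beta_0)u_2+\beta_1u_3\big),\\
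(1\otimes\lambda)\lambda(u)&=\alpha p_1p_2p_3\big(\beta_1u_1+(\gamma_1+\beta_2)u_2+(\gamma_2+\beta_2)u_3\big).
\end{align*}
The sum is
$$
C_\lambda(u)=\alpha p_1p_2p_3\big(\kappa_1u_1+(\kappa_1+\kappa_2)u_2+\kappa_2u_3\big),
$$
which depends only on $\alpha$, $\kappa_1$ and $\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}(b)]
The canonical extension $\lambda_V$ is cocommutative and satisfies~\eqref{eq:Sullivan}, by Theorem~\ref{thm:balanced} and Corollary~\ref{cor:canonical}. Let $\lambda$ be any extension satisfying~\eqref{eq:unital}. Lemma~\ref{lem:rigid} and Proposition~\ref{prop:surfaces}(c) give
$$
C_\lambda(u)=C_{\lambda_V}(u)=p\otimes p\otimes pu+pu\otimes p\otimes p\neq0.
$$
So $\lambda$ is not coassociative.
\end{proof}

\begin{remark}
The proof shows that $\alpha$, $\kappa_1$ and $\kappa_2$ are nonzero. This can be compared with~\cite[\S\S13--14]{GH}, where both products are computed on the associated graded of the length filtration of the round metric. Each positive level contributes a copy of $H_*(\R P^3)$. The class $u$ is a projective plane at level one, so $u^2$ is a projective line at level two. The cohomology product of the classes dual to $pu$ and $pu^2$ is nonzero on that line, in agreement with $\kappa_1,\kappa_2\neq0$.
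\end{remark}

\subsection{Continuation coproducts and splittings}

Two statements were expected to hold for $n=2$: the bialgebra property of the coproducts $\lambda_\cD$ defined by continuation data~\cite[\S1]{CO-red}, and the splitting of Rabinowitz loop homology $\wh\H_*\Lambda=F$ into subrings~\cite[Theorem~1.5(a) and the comment following it]{CHO-PD}. We now address both.

\begin{proposition}\label{prop:continuation}
Let $M$ be a closed connected orientable surface, and let $\lambda_\cD$ be any of the extensions of~\cite[Proposition~5.4]{CO-red}. Then $(\ol\H_*\Lambda,\mu,\eta,\lambda_\cD)$ is a commutative cocommutative unital infinitesimal anti-symmetric bialgebra if and only if $M\neq S^2$ or $\chr\K\ne2$.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_\cD$. Relation~\eqref{eq:unital} and cocommutativity are~\cite[Propositions~6.9 and~6.11]{CO-red}, whose proofs do not use the dimension. Only coassociativity is in question, and the excluded case fails by Theorem~\ref{thm:loop}(b).

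Before it invokes $2n\ge6$, the proof of~\cite[Proposition~6.8]{CO-red} shows that
$$
C_\lambda=(\mu\otimes1\otimes1)(1\otimes B_\cD)-(1\otimes1\otimes\mu)(B_\cD\otimes1).
$$
Here $B_\cD$ is a signed count of Morse graphs whose three outputs have indices adding up to $4n-2=6$. An essential Morse function on $D^*M$ has no critical point of index $>2$, and exactly one of index $2$, which represents $\pm p$. The same function is then essential over every field. Thus $B_\cD=m\,p\otimes p\otimes p$ for an integer $m$ independent of $\K$, and
$$
C_\lambda(a)=m\,(pa\otimes p\otimes p-p\otimes p\otimes pa).
$$
For the sphere with $\chr\K\ne2$ this vanishes because $p=0$ in $\ol\H_*\Lambda$. In genus $\ge2$ it vanishes by~\eqref{eq:pa}, which holds over any field.

For the torus we compute $m$ over $\Q$. By cocommutativity, reversing the order of the three factors exchanges $(\lambda\otimes1)\lambda$ and $(1\otimes\lambda)\lambda$. It therefore fixes $C_\lambda(a)$, while it changes the sign of the right side above. So both sides vanish. Let $a$ be the fundamental class of a component of noncontractible loops, which is homotopy equivalent to $T^2$. Then $pa$ is the point class of that component, and we conclude that $m=0$.
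\end{proof}

\begin{corollary}\label{cor:splitting}
(a) Suppose $n\neq2$ or $\chr\K\ne2$. Then $\wh\H_*\Lambda=\ol\H_*\Lambda\oplus L$, where both summands are isotropic and closed under the product and $\Delta$, and the product on $L\cong(\ol\H_*\Lambda)^\vee$ extends the product dual to the loop coproduct.

(b) If $M=S^2$ and $\chr\K=2$, then $\ol\H_*\Lambda$ has no graded complement in $\wh\H_*\Lambda$ which is a subring whose product extends the product dual to the loop coproduct.
\end{corollary}

\begin{proof}
(a) In these cases the isotropic complements $V$ used for Theorem~\ref{thm:loop}(a) are closed under products. Take $L=L_V$ and apply Lemmas~\ref{lem:LV} and~\ref{lem:basic}(c) and Proposition~\ref{prop:construction}.

(b) Suppose $L$ is such a complement. Since $A\otimes A$ has finite dimension in each degree, \eqref{eq:def} defines a map $\lambda$. It is dual to the product on $L$, so it is an extension. By Proposition~\ref{prop:relations} it is coassociative and satisfies~\eqref{eq:unital}. This contradicts Theorem~\ref{thm:loop}(b).
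\end{proof}

\appendix

\section{Grading and sign conventions}\label{sec:signs}

Floer groups are graded by the Conley--Zehnder index minus $n$. This is an integer once the canonical bundle is trivialized, and it is always defined modulo $2$. Sections~\ref{sec:RFH}--\ref{sec:balanced} use only the parity. Singular cohomology keeps its usual $\Z$-grading, and $H^j$ maps to Floer degree $-j$. Duals are taken degreewise, and tensor products are not completed.

We use the Koszul rule $(f\otimes g)(a\otimes b)=(-1)^{|g||a|}f(a)\otimes g(b)$. Conventions for the counit and for the secondary coproduct may differ by an overall sign. We normalize the sign of $\tr$ by Theorem~\ref{thm:input}(iv). The relations in Definition~\ref{def:BV} are unchanged under $\lambda\mapsto-\lambda$.

The restriction to even arguments is the principle of even rules~\cite[\S1.7]{DM}. Extend scalars to an exterior algebra on odd generators, so that a homogeneous map $f$ satisfies $f(\theta x)=(-1)^{|f|}\theta f(x)$ for each generator $\theta$. In a multilinear identity, multiply each odd argument by its own generator. All arguments become even, and the new identity is the original one multiplied by a nonzero monomial. The two are therefore equivalent, in any characteristic.

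In the same way, an identity that is linear in $\Delta$ may be multiplied by one more generator $\theta$ and written in terms of $d=\theta\Delta$. A sign appears each time $\theta$ is moved past $\lambda$ or $\tr$. This produces the forms of the 7-term and 11-term relations used in Proposition~\ref{prop:BV}.

\end{document}
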